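\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Physical measures of piecewise polynomial maps]{Physical measures and attractors of piecewise polynomial maps of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For piecewise contractions, for piecewise expanding maps and for polynomial maps of the interval, the number of branches controls the number of asymptotic behaviours of typical orbits. We show that this control is lost for piecewise polynomial maps. We construct a map with seven increasing branches, six of them affine, that has infinitely many physical measures. These can be any prescribed sequence of invariant measures of a repelling Cantor set, and each basin contains an interval. We also construct, for every $n\ge 7$, a map with $n$ branches of degree at most $8$ that has at least $2^{n-7}$ attractors. Hence the exponential growth allowed by the finiteness theorem of Brand\~ao, Palis and Pinheiro does occur.
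\end{abstract}

\maketitle

\section{Introduction}

This article concerns the number of different ways in which typical orbits of a discontinuous interval map can behave. Let a bounded interval be split into $n$ subintervals. A map $f$ of the interval into itself is a \emph{piecewise polynomial map of $n$ intervals} if its restriction to each subinterval, called a \emph{branch}, is a strictly monotone polynomial. The one-sided limits of $f$ at the endpoints of the subintervals are its \emph{lateral values}.

Write $\omega(x)$ for the set of accumulation points of the sequence $(f^j(x))_{j\ge0}$. A compact set $A$ is an \emph{attractor} if $\omega(x)=A$ for a set of points $x$ of positive Lebesgue measure. Equality is required, so the union of two attractors does not automatically count as a third one. The \emph{basin} of an invariant probability measure $\mu$ is the set of $x$ such that
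$$
\lim_{m\to\infty}\frac1m\sum_{j=0}^{m-1}\varphi(f^j(x))=\int\varphi\,d\mu
$$
for every function $\varphi$ that is continuous on the closed interval. The measure $\mu$ is \emph{physical} if its basin has positive Lebesgue measure.

Our starting point is the theorem of Nogueira and Pires \cite{NP} that an injective piecewise contraction of $n$ intervals has at most $n$ periodic orbits. The same paper asks which values the time averages can take. Calder\'on, Catsigeras and Guiraud \cite{CCG} later obtained, under mild hypotheses, a bound linear in $n$ that also counts the Cantor attractors of a piecewise contraction.

The other classical families behave in the same way. A piecewise $C^2$ expanding map with $n$ branches has at most $n-1$ ergodic absolutely continuous invariant probabilities (Li and Yorke \cite{LY}). For a smooth map with non-flat critical points, Lebesgue measure has finitely many ergodic components outside the basins of periodic attractors (Blokh and Lyubich \cite{BL}, van Strien and Vargas \cite{SV}). In particular, a polynomial map of the interval has finitely many physical measures (see also \cite{MMS}).

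Much less is known when discontinuities, contraction and expansion occur together. Lorenz maps, which have two branches, were studied by Keller and St.~Pierre \cite{KSP}, and Martens and Winckler \cite{MW} found Lorenz maps with no physical measure. The general result is due to Brand\~ao, Palis and Pinheiro \cite{BPP1,BPP2}. For a non-flat piecewise $C^2$ map and almost every $x$, the set $\omega(x)$ is a periodic orbit, a cycle of intervals, or the closure of the orbits of some of the lateral values. So there are finitely many non-periodic attractors, but the resulting bound is of order $4^n$, and it says nothing about physical measures. This leaves two questions. Is the number of physical measures of a piecewise polynomial map finite? Is the true number of attractors linear in $n$, as it is for contractions?

We answer both in the negative. Let $\Lambda_n\subset[0,n)$ be the Cantor set of numbers $\sum_{i\ge0}x_in^{-i}$ with all digits $x_i\in\{n-3,n-2\}$. The map $x\mapsto n(x-\lfloor x\rfloor)$ acts on $\Lambda_n$ as the full shift on two symbols.

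\begin{theorem}\label{main}
Let $\mu_1,\mu_2,\ldots$ be any sequence of shift-invariant probability measures on $\Lambda_7$. There is a piecewise polynomial map $f:[0,7)\to[0,7)$ of $7$ intervals, equal to $7(x-\lfloor x\rfloor)$ near $\Lambda_7$, for which every $\mu_i$ is a physical measure whose basin contains an interval. All branches of $f$ are increasing, six are affine, and the remaining one is $x\mapsto v+(x-1)^8$ for some $v\in(0,1)$.
\end{theorem}

For example, there is one map for which every periodic orbit in $\Lambda_7$ carries a physical measure, although all these orbits are repelling. Its physical measures are dense in the simplex of invariant measures of $\Lambda_7$.

\begin{theorem}\label{main2}
For every $n\ge7$ there is a piecewise polynomial map of $n$ intervals, with $n-1$ affine branches and one branch of degree $8$, that has at least $2^{n-7}$ attractors. More precisely, there are an infinite compact set $K$ and $n-7$ points outside $K$ such that, for every subset $P$ of these points, $\omega(x)=K\cup P$ for all $x$ in some interval.
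\end{theorem}

With two more branches, the degree can be lowered to $2$ in both theorems (Appendix A). To our knowledge, no piecewise polynomial interval map with infinitely many physical measures, and no family with a superlinear number of attractors, was known before. Our parameters are very special, so the examples do not contradict the conjectures of Palis \cite{P}, which concern dense or typical systems. They show that finiteness of physical measures cannot hold for all maps of this class, as it does for polynomials. We do not know whether Theorem \ref{main} holds for piecewise affine maps, nor the exact exponential rate in Theorem \ref{main2}.

The intervals in both theorems are wandering: their iterates are pairwise disjoint. The idea of steering a wandering domain along a prescribed itinerary goes back to Colli and Vargas \cite{CV}, and was developed by Kiriki and Soma \cite{KS} and by Berger and Biebler \cite{BB}, all in dimension two. The idea of paying for a long stay near a repeller by a close approach to a critical point appears in the work of Hofbauer and Keller \cite{HK} on quadratic maps, and in Benedetto's $p$-adic wandering domains \cite{Ben}. We use both ideas.

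The new difficulty is that, in dimension one, a wandering interval must shadow the orbits of the finitely many lateral values \cite{BPP2}. Infinitely many intervals have to share these few orbits and still have different time averages. All our intervals follow the orbit of a single lateral value $w$, whose time averages oscillate. Each interval follows an initial piece of this orbit, is separated from it by a discontinuity, and starts again. The $i$-th interval repeats a piece with statistics close to $\mu_i$ so many times that no single later piece can affect its averages.

The argument runs as follows. Section 2 defines a family of maps with three parameters $y,v,w$. In Section 3 we choose $v$ so that the critical point provides any prescribed amount of contraction (Lemma \ref{route}). In Section 4 we choose $w$ so that a first return map acts, in logarithmic scale, as a prescribed sequence of translations (Theorem \ref{real}). This is the central step. Sections 5 and 6 deduce Theorems \ref{main} and \ref{main2} from it. The only outside result used in the proofs is the existence of generic points for invariant measures of the full shift.

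\section{Gates and passages}

Fix $n\ge7$, and put $\Lambda=\Lambda_n$, $I_j=[j,j+1)$ and
$$
h=n-4,\qquad M=\{c\in\mathbb Z:\ 3\le c\le n-5\}.
$$
The $n-7$ elements of $M$ are called \emph{markers}. Digits always refer to the expansion $\sum_{i\ge0}x_in^{-i}$ of a number in $[0,n)$. Two numbers with the same first $m$ digits differ by at most $n^{1-m}$.

Let $y\in\Lambda$. Every point of $\Lambda$ lies in $[n-\frac73,n-1)$. For each marker $c$, the function $p\mapsto p+(y-p)(p-c)$ takes the value $c<h$ at $p=c$ and the value $y>h$ at $p=c+1$. Choose $p_c\in(c,c+1)$ at which it equals $h$. Given $v,w\in(0,2)$, define $f:[0,n)\to[0,n)$ by setting, for $0\le x<1$,
\begin{equation}\label{family}
f(j+x)=
\begin{cases}
yx, & j=0,2,\\
v+x^8, & j=1,\\
p_j+(y-p_j)x, & j\in M,\\
w+x, & j=h,\\
nx, & j=n-3,\ n-2,\ n-1.
\end{cases}
\end{equation}
Thus $f$ acts on $\Lambda$ as the shift. For a marker $c$ we have $f(c)=p_c$, $f(p_c)=h$ and
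\begin{equation}\label{pc}
c+1-p_c=\frac{y-h}{y-p_c}>\frac1n .
\end{equation}

\begin{definition}[Gate]
The \emph{gates} are the points $1$, $h$ and the markers.
\end{definition}

If $c$ is a gate, the branch on $I_{c-1}$ is affine and tends to $y$ at $c$. We denote its slope by $s_c$. Note that $1<s_c<n$. A point slightly to the left of a gate follows the orbit of $y$ for a while, and can then be sent wherever we like.

\begin{lemma}\label{pass}
Let $c$ be a gate and $j\ge3$. For $\xi\in[0,n-3]$, put
$$
\beta_{c,j}(\xi)=c-\frac{f^j(y)-\xi}{s_cn^j}.
$$
Then:
\begin{itemize}
\item[(a)] $n^{-j-2}\le c-\beta_{c,j}(\xi)\le n^{1-j}$;
\item[(b)] for $0\le i<j$, the point $f^{i+1}(\beta_{c,j}(\xi))$ has the same first $j-i$ digits as $f^i(y)$;
\item[(c)] $f^{j+1}(\beta_{c,j}(\xi))=\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) holds because $\frac23\le f^j(y)-\xi<n$. Hence $\beta_{c,j}(\xi)\in I_{c-1}$. If $y_0,y_1,\ldots$ are the digits of $y$, then
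$$
f(\beta_{c,j}(\xi))=y-n^{-j}(f^j(y)-\xi)=\sum_{i<j}y_in^{-i}+n^{-j}\xi .
$$
Since $f$ shifts the digits on $I_{n-3}\cup I_{n-2}$, items (b) and (c) follow.
\end{proof}

\begin{definition}[Passage]
The orbit segment formed by $\beta_{c,j}(\xi)$ and its next $j$ iterates is a \emph{passage of length $j$} through the gate $c$. We say that it \emph{arrives} at $\xi$.
\end{definition}

The first point of a passage lies within $n^{-2}$ of the right endpoint of $I_{c-1}$, and the other points lie in $I_{n-3}\cup I_{n-2}$. So passages do not depend on $v$ or $w$, and they use only affine branches of slope greater than $1$. The map $\beta_{c,j}$ is an affine contraction of $[0,n-3]$ into itself, with slope $(s_cn^j)^{-1}$.

\section{The critical orbit and contracting routes}

The following data will describe the first return map to $I_h$.

\begin{definition}[Program]
A \emph{program} is a sequence $(a_k,g_k,c_k)_{k\ge1}$, where $a_k$ and $g_k$ are positive integers and $c_k\in M\cup\{h\}$, such that
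$$
a_{k+1}-a_k\ge4\qquad\text{and}\qquad \log(a_k+g_k)=o(k^2).
$$
For $k\ge2$ we put $G_k=a_{k-1}+g_k$ and $E_k=a_k+g_k$.
\end{definition}

In this section and the next, $y\in\Lambda$ and a program are fixed. Let $k_0$ be a large integer, to be specified after Lemma \ref{tape}, and put $r_0=k_0^2$. We form an ordered list of pairs (gate, length), called \emph{stops}:
\begin{itemize}
\item for each $r=r_0,r_0+1,\ldots$ in turn, we list the pair $(1,2^r)$, called the \emph{return stop} $r$;
\item for each $k\ge k_0$, immediately after the return stop $k^2$, we insert the pair $(c_k,G_k)$, called the \emph{exit stop} $k$.
\end{itemize}
We choose $v$ so that its orbit runs through the corresponding passages, one after the other.

\begin{lemma}\label{tape}
There is $v\in(0,1)$ with the following property. Let $(c,j)$ be a stop, and let $A$ be the product of the numbers $s_{c'}n^{j'}$ over all earlier stops $(c',j')$. There is $b\in[n^{-j-2},n^{1-j}]$ such that, whenever $0\le x<1$ and $Ax^8\le1$, the orbit of $f(1+x)$ runs through one passage for each earlier stop, in order, and arrives at
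$$
c-b+Ax^8 .
$$
\end{lemma}

\begin{proof}
Let $\beta_0,\beta_1,\ldots$ be the maps $\beta_{c,j}$ of the successive stops. They are uniform contractions of $[0,n-3]$, so the limits
$$
v_\nu=\lim_{m\to\infty}\beta_\nu\circ\cdots\circ\beta_m(0)
$$
exist and satisfy $v_\nu=\beta_\nu(v_{\nu+1})$. Put $v=v_0$. The first stop has gate $1$, so $v\in(0,1)$.

If $(c,j)$ is the stop number $\nu$, put $b=c-v_\nu$. It has the required size by Lemma \ref{pass}(a). The point $v_\nu+Ax^8$ lies in $[0,n-3]$, because $c\le n-4$. The affine map $\beta_0\circ\cdots\circ\beta_{\nu-1}$ has slope $1/A$ and sends this point to $v+x^8=f(1+x)$. Now apply Lemma \ref{pass}(c).
\end{proof}

Fix this value of $v$. Write $A_r,b_r$ for the numbers $A,b$ of the return stop $r$, and $A'_k,b'_k$ for those of the exit stop $k$. Note that $A_{r_0}=1$. Since $G_k=2^{o(k^2)}$, we have, with error terms independent of $k_0$,
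$$
\log_nA_r\le\sum_{l<r}(2^l+1)+\sum_{k^2<r}(G_k+1)\le(1+o(1))2^r,\qquad
\log_nA'_k\le(2+o(1))2^{k^2}.
$$
We take $k_0$ so large that, for all $k\ge k_0$ and $r\ge r_0$, we have $3\le G_k<E_k\le2^{k^2}$ and
\begin{equation}\label{upper}
A_r\le n^{3\cdot2^{r-1}},\qquad \frac{b'_k}{2A'_k}\ge n^{-4\cdot2^{k^2}},
\end{equation}
\begin{equation}\label{lower}
A_{r+1}\ge2^{80},\qquad A'_k\ge2^{80},\qquad b'_k\le2^{-8}.
\end{equation}

The next lemma connects a point at a definite distance from the critical point to the gate $c_k$, with total derivative about $n^{-G_k}$. The connection first approaches the critical point through the return stops, and then leaves through an exit stop.

\begin{lemma}[Contracting routes]\label{route}
There is $C_1>1$ with the following property. For each $k\ge k_0$ there is a continuous map $z_k:[0,b'_k/2]\to(1,\frac32)$ such that, for $e\in[0,b'_k/2]$ and $0\le t\le C_1^{-k^2}$, the orbit of $z_k(e)+t$ arrives at a point $c_k-e+t'$ with
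\begin{equation}\label{gain}
C_1^{-k^2}n^{-G_k}t\le t'\le C_1^{k^2}n^{-G_k}t .
\end{equation}
The orbit segment before the arrival, called a \emph{route of type $k$}, satisfies:
\begin{itemize}
\item[(a)] its itinerary with respect to $I_0,\ldots,I_{n-1}$ depends only on $k$;
\item[(b)] up to and including the arrival, it stays within $C_1^{k^2}t$ of the corresponding points of the orbit of $z_k(e)$;
\item[(c)] it consists of at most $k^2+1$ points of $I_1$, each followed by at most $2k^2$ passages. All these passages have length at most $2^{k^2}$, and at least one has length $2^{k^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=k^2$. Define positive numbers $x_{q+1},x_q,\ldots,x_{r_0}$ by
\begin{equation}\label{ladder}
A'_kx_{q+1}^8=b'_k-e,\qquad A_rx_r^8=x_{r+1}+b_r\quad(r_0\le r\le q).
\end{equation}
We claim that
\begin{equation}\label{range}
b_r\le n^{-2^{r-1}}\le x_{r+1}\le2^{-10}\qquad(r_0\le r\le q).
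\end{equation}
The first inequality follows from $b_r\le n^{1-2^r}$. For $r=q$, the other two follow from \eqref{upper} and \eqref{lower}. If they hold for some $r$, then
$$
x_r^8\ge\frac{x_{r+1}}{A_r}\ge n^{-2^{r-1}-3\cdot2^{r-1}}=n^{-2^{r+1}},
$$
so $x_r\ge n^{-2^{r-2}}$. If moreover $r>r_0$, then $x_r^8\le1/A_r\le2^{-80}$. This proves the claim by downward induction. For $r=r_0$ we obtain
$$
n^{-2^{r_0-2}}\le x_{r_0}\le(2^{-9})^{1/8}<\tfrac12 .
$$
Put $z_k(e)=1+x_{r_0}$. This depends continuously on $e$.

Now consider a point $1+x_r(1+\varepsilon_r)$, where $r_0\le r\le q$ and $0\le\varepsilon_r\le1$. It lies in $I_1$, and
$$
A_rx_r^8(1+\varepsilon_r)^8\le2^8\cdot2x_{r+1}\le1 .
$$
By Lemma \ref{tape} for the return stop $r$, its orbit arrives at $1+x_{r+1}(1+\varepsilon_{r+1})$, where
$$
\varepsilon_{r+1}=\frac{x_{r+1}+b_r}{x_{r+1}}\big((1+\varepsilon_r)^8-1\big).
$$
We have $8\varepsilon\le(1+\varepsilon)^8-1\le255\varepsilon$ for $\varepsilon\in[0,1]$. Together with \eqref{range}, this gives $\varepsilon_r\le\varepsilon_{r+1}\le512\,\varepsilon_r$.

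Start with $\varepsilon_{r_0}=t/x_{r_0}$. If $C_1$ is large and $t\le C_1^{-k^2}$, then by induction
$$
t\le\varepsilon_r\le512^{k^2}n^{2^{r_0}}t\le1\qquad(r_0\le r\le q+1).
$$
Since $2^8b'_k\le1$, we may apply Lemma \ref{tape} for the exit stop $k$ to the point $1+x_{q+1}(1+\varepsilon_{q+1})$. Its orbit arrives at $c_k-e+t'$, where
$$
t'=(b'_k-e)\big((1+\varepsilon_{q+1})^8-1\big)\in\big[4b'_k\varepsilon_{q+1},\ 255\,b'_k\varepsilon_{q+1}\big].
$$
As $n^{-G_k-2}\le b'_k\le n^{1-G_k}$, this proves \eqref{gain} for a suitable $C_1$.

Items (a) and (c) follow from the description of the segment. The passage of length $2^{k^2}$ is that of the return stop $k^2$, which precedes the exit stop $k$. For (b), the distance between the two orbits at the visits to $I_1$ is $x_r\varepsilon_r\le\varepsilon_r$, and at the arrival it is $t'\le\varepsilon_{q+1}$. Along consecutive passages the distance increases, so there it is bounded by its value at the next visit to $I_1$ or at the arrival.
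\end{proof}

Routes never meet $I_h$. Hence the maps $z_k$ do not depend on $w$, which is still free.

\section{A first return map with prescribed branches}

We say that the point $h+n^{-u}$, $u>0$, has \emph{depth} $u$. The next theorem says that every program can be realized. Up to a small error, the first return map to $I_h$ adds $g_k$ to each depth between $a_{k-1}$ and $a_k$.

\begin{theorem}\label{real}
For every $y\in\Lambda$ and every program there are $v\in(0,1)$, $w\in(1,2)$ and constants $k_0,C$ with the following properties. Let $k\ge k_0$ and
\begin{equation}\label{zone}
a_{k-1}+Ck^3\le u\le a_k-Ck^3 .
\end{equation}
Then the point of depth $u$ returns to $I_h$. Its orbit segment before the first return, called a \emph{block of type $k$}, satisfies:
\begin{itemize}
\item[(a)] its itinerary depends only on $k$, and the depth $u'$ of the return satisfies $|u'-u-g_k|\le Ck^3$;
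\item[(b)] it consists of at most $Ck^5$ passages and at most $Ck^5$ other points. All the passages have length at most $2^{k^2}$, and at least one has length $2^{k^2}$;
\item[(c)] its second, third, \ldots\ points lie within $n^{a_{k-1}-u+Ck^3}$ of $w,f(w),\ldots$ respectively. The only exception is the last point when $c_k$ is a marker, which lies within the same distance of $p_{c_k}$.
\end{itemize}
Moreover, the orbit of $w$ consists of passages and points of $I_1$, and it contains points $c_k-e_k$, $k\ge k_0$, with $e_k>0$ and $e_k\to0$.
\end{theorem}

\begin{proof}
Let $v$, $k_0$, $C_1$ and $z_k$ be as in Section 3.

\smallskip\noindent\emph{Choice of $w$.}
For $k\ge k_0$ and $e\in[0,b'_{k+1}/2]$, put
$$
\psi_k(e)=c_k-\beta_{c_k,E_k}(z_{k+1}(e)).
$$
Since $E_k-G_k=a_k-a_{k-1}\ge4$, Lemma \ref{pass}(a) gives
$$
0<\psi_k(e)\le n^{1-E_k}\le\tfrac12n^{-G_k-2}\le\tfrac12b'_k .
$$
So $\psi_k$ maps $[0,b'_{k+1}/2]$ continuously into $[0,b'_k/2]$. The equations $e_k=\psi_k(e_{k+1})$, $k_0\le k<N$, can be solved backwards for every $N$. By compactness, there is a sequence $e_k\in[0,b'_k/2]$ that solves them for all $k\ge k_0$. It satisfies $0<e_k\le n^{1-E_k}$.

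Put $w=z_{k_0}(e_{k_0})$. For each $l\ge k_0$ in turn, the orbit of $w$ goes from $z_l(e_l)$ to $c_l-e_l$ along a route of type $l$. It then goes from $c_l-e_l$ to $z_{l+1}(e_{l+1})$ along a passage of length $E_l$. This proves the last assertion.

\smallskip\noindent\emph{Following the orbit of $w$.}
Let $u$ satisfy \eqref{zone}. The point of depth $u$ is mapped to $z_{k_0}(e_{k_0})+t_{k_0}$, where $t_{k_0}=n^{-u}$. Suppose that its orbit has reached $z_l(e_l)+t_l$, with $t_l\le C_1^{-l^2}$. By Lemma \ref{route}, it then reaches $c_l-e_l+t'_l$, where $t_l$ and $t'_l$ are related by \eqref{gain}. Put
$$
t_{l+1}=s_{c_l}n^{E_l}t'_l .
$$
If $t_{l+1}\le1$, then $c_l-e_l+t'_l=\beta_{c_l,E_l}(z_{l+1}(e_{l+1})+t_{l+1})$, so the orbit goes on to $z_{l+1}(e_{l+1})+t_{l+1}$ along a passage. In any case, \eqref{gain} gives
$$
\big|\log_nt_{l+1}-\log_nt_l-(a_l-a_{l-1})\big|\le l^2\log_nC_1+1 .
$$
We sum these inequalities and use $G_l=a_{l-1}+g_l$. This yields a constant $C_2$, independent of $k$, $u$ and $C$, such that
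\begin{equation}\label{disp}
|\log_nt_l+u-a_{l-1}|\le C_2l^3,\qquad |\log_nt'_l+u+g_l|\le C_2l^3
\end{equation}
as long as these numbers are defined. For $l\le k$, the first inequality of \eqref{zone} now gives $t_l\le n^{(C_2-C)k^3}$. If $C$ is large, this is at most $C_1^{-k^2}$. By induction, the orbit runs through the routes of types $k_0,\ldots,k$ and the passages between them, and reaches $c_k-e_k+t'_k$.

\smallskip\noindent\emph{Leaving the orbit of $w$.}
By \eqref{disp} and the second inequality of \eqref{zone}, if $C$ is large then
$$
t'_k\ge n^{-a_k-g_k+(C-C_2)k^3}\ge2n^{1-E_k}\ge2e_k .
$$
Hence the orbit is at $c_k+x'$, with $t'_k/2\le x'\le t'_k\le n^{-2}$. It is now to the right of the gate, while the orbit of $w$ is to the left.

If $c_k=h$, this is the first return to $I_h$, because routes and passages avoid $I_h$. If $c_k$ is a marker, let $s<n$ be the slope of $f$ on $I_{c_k}$. The next point is $p_{c_k}+sx'$, which lies in $I_{c_k}$ by \eqref{pc}. The point after it is $h+s^2x'$, and this is the first return.

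In both cases, (a) follows from \eqref{disp} and Lemma \ref{route}(a), once $C$ is large. The block contains at most $k$ routes and at most $k$ further passages, of lengths $E_l\le2^{k^2}$, so (b) follows from Lemma \ref{route}(c). Finally, (c) follows from \eqref{disp} and Lemma \ref{route}(b), since along the passage of length $E_l$ the distance between the two orbits is at most $t_{l+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep $n\ge7$ arbitrary, so that the same map will serve for Theorem \ref{main2}. Let $\mu_1,\mu_2,\ldots$ be invariant probability measures on $\Lambda$, and let $S_1,S_2,\ldots$ be subsets of $M$.

\subsection{The choice of the program}
Give each integer $k\ge1$ the \emph{label} $\iota(k)=i$, where $i\ge1$ is such that $\lceil k/2\rceil$ is an odd multiple of $2^{i-1}$. The integers with label $i$ come in pairs $\{k,k+1\}$ with $k$ odd, and consecutive pairs are translates of each other by $2^{i+1}$. For even $k$, let
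$$
k^+=k+2^{\iota(k)+1}-1
$$
be the next integer with the same label. It is odd, and $k^+\le3k$.

Put $U_1=0$ and $U_{k+1}=U_k+4(k!)^3$, and define
$$
a_k=U_{k+1}-2(k!)^2,\qquad
g_k=\begin{cases}4(k!)^2,&k\text{ odd},\\ U_{k^+}-U_k,&k\text{ even}.\end{cases}
$$
Put $c_k=h$ if $k$ is odd or if $S_{\iota(k)}$ is empty. If $S_i$ is not empty, let $c_k$ run cyclically through $S_i$ as $k$ runs through the even integers with label $i$. We have $a_{k+1}-a_k\ge4$ and $\log(a_k+g_k)=O(k\log k)$, so this is a program.

Every invariant probability measure of the full shift, ergodic or not, has a generic point, that is, a point in its basin (see Sigmund \cite{Sig}). Choose a generic point $y^{(i)}\in\Lambda$ for each $\mu_i$. Define $y\in\Lambda$ as follows. Its digit in position $0$ is $n-3$. For each $k\ge1$, its digits in the positions $l$ with
$$
2^{(k-1)^2}\le l<2^{k^2}
$$
are the initial digits of $y^{(\iota(k))}$.

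Let $f$ be the map given by Theorem \ref{real} for this $y$ and this program.

\begin{lemma}\label{wand}
For each $i\ge1$ there is an interval $W_i\subset I_h$ such that the orbit of every $x\in W_i$ is a concatenation of blocks with the following properties.
\begin{itemize}
\item[(a)] The types run in increasing order through all sufficiently large integers with label $i$. Each odd type $k$ is repeated $k!$ times, and each even type occurs once.
\item[(b)] Each block of type $k$ starts at a depth $u\ge a_{k-1}+((k-1)!)^2$.
\end{itemize}
The iterates of $W_i$ are pairwise disjoint intervals.
\end{lemma}

\begin{proof}
Put $D_k=((k-1)!)^2$. Choose an odd integer $k_1\ge k_0$ with label $i$, so large that
$$
1+Ck^4k!\le D_k\qquad\text{for all }k\ge k_1 .
$$
Let $W_i$ be the set of points whose depth lies in $[U_{k_1}-1,U_{k_1}+1]$.

First ignore the errors in Theorem \ref{real}(a). For odd $k$, a point of depth $U_k$ would visit the depths $U_k+lg_k$, $0\le l<k!$, and then reach $U_{k+1}$. For even $k$, it would go from $U_k$ to $U_{k^+}$ in one return. Call these the nominal depths, starting from $U_{k_1}$. We have $U_k-a_{k-1}=2D_k$. For odd $k$ we have $a_k-(U_{k+1}-g_k)=2(k!)^2$, and for even $k$ we have $a_k-U_k\ge2(k!)^3$. So every nominal depth at which a block of type $k$ starts lies in $[a_{k-1}+2D_k,\ a_k-2D_k]$.

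Now let $x\in W_i$, and suppose that its orbit has followed this scheme up to the start of a block of type $k$. By Theorem \ref{real}(a), its depth differs from the nominal one by at most
$$
1+\sum_{l\le k}Cl^3\,l!\le1+Ck^4k!\le D_k .
$$
Hence its depth lies in $[a_{k-1}+D_k,\ a_k-D_k]$. Since $D_k\ge Ck^3$, condition \eqref{zone} holds, and the next block is indeed of type $k$. Items (a) and (b) follow by induction.

All points of $W_i$ have the same itinerary, so every iterate of $f$ is continuous on $W_i$. The itinerary is not eventually periodic, because the return times to $I_h$ are finite and unbounded. Two different iterates of $W_i$ therefore have different itineraries, and so they are disjoint.
\end{proof}

\subsection{Time averages}
Let $m_k$ be the number of points in a block of type $k$. By Theorem \ref{real}(b),
\begin{equation}\label{mk}
2^{k^2}\le m_k\le3Ck^52^{k^2}.
\end{equation}

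\begin{lemma}\label{aver}
Let $\varphi$ be continuous on $[0,n]$ and let $i\ge1$. As $k\to\infty$ with $\iota(k)=i$, the average of $\varphi$ over a block of type $k$ tends to $\int\varphi\,d\mu_i$, uniformly over such blocks.
\end{lemma}

\begin{proof}
Call a passage of the block \emph{long} if its length $j$ is at least $2^{k^2-k}$. By Theorem \ref{real}(b) and \eqref{mk}, the proportion of points of the block outside long passages is $O(k^52^{-k})$. So it suffices to prove the assertion for the average over a long passage.

Let $x$ be the first point of a long passage of length $j$, and put $p=2^{(k-1)^2}$. We have $j\le2^{k^2}$ and $p/j\le2^{1-k}$. Let $p\le l<j$. By Lemma \ref{pass}(b) and the definition of $y$, the points $f^{l+1}(x)$ and $f^{l-p}(y^{(i)})$ have the same first $j-l$ digits. Hence they differ by at most $n^{1+l-j}$. Since $\varphi$ is bounded and uniformly continuous, its average over the passage differs by $o(1)$ from
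$$
\frac1{j-p}\sum_{l=0}^{j-p-1}\varphi(f^l(y^{(i)})).
$$
This tends to $\int\varphi\,d\mu_i$, because $y^{(i)}$ is generic for $\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in W_i$, and let $\varphi$ be continuous on $[0,n]$. By Lemmas \ref{wand} and \ref{aver}, the averages of $\varphi$ along the orbit of $x$, taken up to the end of a block, converge to $\int\varphi\,d\mu_i$. To obtain convergence at all times, it remains to show that each block is negligible compared with the time elapsed before it.

Consider a block of large type $k$. Let $k'$ be the largest odd integer less than $k$ with label $i$, so that $k-2^{i+1}\le k'<k$. The orbit has already completed $k'!$ blocks of type $k'$. By \eqref{mk}, the ratio of $m_k$ to the elapsed time is at most
$$
\frac{3Ck^52^{k^2}}{k'!\,2^{k'^2}}\le\frac{3Ck^5\,2^{2^{i+2}k}}{(k-2^{i+1})!}.
$$
For fixed $i$, this tends to $0$ as $k\to\infty$.

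Thus $W_i$ is contained in the basin of $\mu_i$, for every $i$. For $n=7$, the map \eqref{family} has the form stated in the theorem.
\end{proof}

\section{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $f$ be the map of Section 5, for any sequence $(\mu_i)$ and a sequence $(S_i)$ that contains every subset of $M$. Let $K$ be the closure of the orbit of $w$. By the last assertion of Theorem \ref{real}, this orbit contains the points $h-e_k$ for all large odd $k$. Hence $K$ is infinite and contains $h$.

The orbit of $w$ consists of passages and points of $I_1$. So, for a marker $c$, it meets $I_c$ only within $n^{-2}$ of $c+1$. By \eqref{pc}, $p_c\notin K$.

We claim that
\begin{equation}\label{omega}
\omega(x)=K\cup\{p_c:\ c\in S_i\}\qquad\text{for every }x\in W_i .
\end{equation}
By Lemma \ref{wand}(b), along the orbit of $x$ the distance in Theorem \ref{real}(c) is at most $n^{Ck^3-((k-1)!)^2}$, which tends to $0$. The first points of the blocks tend to $h\in K$. Every marker $c_k$ that occurs belongs to $S_i$. Hence $\omega(x)$ is contained in the right-hand side of \eqref{omega}.

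Conversely, the lengths of the blocks tend to infinity. So Theorem \ref{real}(c) shows that every point $f^j(w)$ belongs to $\omega(x)$, and therefore $K\subset\omega(x)$. Each $c\in S_i$ equals $c_k$ for infinitely many $k$ with label $i$, so $p_c\in\omega(x)$ as well. This proves \eqref{omega}.

The $n-7$ points $p_c$ are distinct and lie outside $K$. Thus the $2^{n-7}$ subsets of $M$ give $2^{n-7}$ distinct attractors.
\end{proof}

\begin{remark}
The set \eqref{omega} is the closure of the orbits of the lateral values $w$ and $p_c$, $c\in S_i$. This agrees with the description from \cite{BPP2} recalled in the Introduction. However, the points $p_c$ are isolated in it. The finer wording of Theorem C in the arXiv version of \cite{BPP2}, according to which every attractor of this kind is a Cantor set, therefore needs to be amended. None of our proofs uses \cite{BPP2}.
\end{remark}

\appendix
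\section{Piecewise quadratic examples}

The exponent $8$ is needed only to make \eqref{range} hold, and it can be produced by composing quadratic branches.

\begin{theorem}
Let $n\ge9$, and let $\mu_1,\mu_2,\ldots$ be shift-invariant probability measures on $\Lambda_n$. There is a piecewise polynomial map of $n$ intervals, with three quadratic branches and $n-3$ affine branches, that has at least $2^{n-9}$ attractors and for which every $\mu_i$ is a physical measure.
\end{theorem}

\begin{proof}
Take $M=\{c\in\mathbb Z:\ 5\le c\le n-5\}$. In \eqref{family}, use the branch $yx$ for $j=0,4$, and put
$$
f(1+x)=2+x^2,\qquad f(2+x)=3+x^2,\qquad f(3+x)=v+x^2 .
$$
The gates are again $1$, $h$ and the markers, and $f^3(1+x)=v+x^8$ for $0\le x<1$. The only change in Sections 3--6 is that each visit to $I_1$ is now followed by one point of $I_2$ and one point of $I_3$. At these two points, the distance between two orbits is at most $4$ times the distance in $I_1$. This affects only the constants $C_1$ and $C$. The new points lie in no marker interval, so the proofs of Theorems \ref{main} and \ref{main2} apply.
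\end{proof}

\end{document}
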